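# A short proof of the long-time asymptotics of the Boussinesq equation between the wave fronts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Lenells determined the large-$t$ behaviour of global solutions of the Boussinesq equation, with solitons, for $1/\sqrt3<x/t<1$. We give a short proof of their theorem, with the same hypotheses, the same constants and the same error $O(t^{-1}\ln t)$. One substitution turns the Riemann–Hilbert problem into a $\bar\partial$ equation. After one explicit model is divided out, this equation is solved by a Neumann series in the supremum norm. The proof works for all $|x/t|<1$.

## 1. Introduction

We consider the Boussinesq equation
$$u_{tt}=u_{xx}+(u^2)_{xx}+u_{xxxx}.$$

**Known results.** Charlier and Lenells developed its inverse scattering theory in [2, 3]. In [1, Theorem 2.1] they treated Sector IV, $1/\sqrt3<x/t<1$. There $u$ is a sum of two modulated cosines of size $t^{-1/2}$, up to $O(t^{-1}\ln t)$, and solitons only shift the phases. They treated $0<x/t<1/\sqrt3$, without solitons, in [4]. Neighbourhoods of $x/t=0,\pm1/\sqrt3,\pm1$ are left open in [5].

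To my knowledge, the proof in [1] is the only proof of the Sector IV theorem. It uses the Deift–Zhou method [6], with five successive transformations, analytic approximations of ten spectral functions, two model problems, and the $L^p$ theory of singular integral equations. It refers to other papers for the model problems and for differentiating the asymptotics in $x$.

**What is new.** We prove one formula that holds uniformly for $x/t$ in compact subsets of $(-1,1)$ (Theorem 2). It contains the theorem of [1] (Corollary 6), and it also covers the zones around $0$ and $\pm1/\sqrt3$. The proof is simpler for four reasons.

1. All triangular factorizations come from one rule: Gauss elimination, with the indices ordered by the derivatives of the phases.
2. One matrix, independent of $t$, removes all jumps and poles, together with a diagonal factor. No contour is deformed, no analytic approximation is made, and no singular integral equation appears.
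3. One $2\times2$ model, solved below, serves for all twelve saddle points.
4. The $x$-derivative of the error is bounded by Cauchy's estimate.

We quote only the scattering theory, which is also the starting point of [1], and two classical formulas for parabolic cylinder functions.

**Credits.** The $\bar\partial$ method is due to McLaughlin and Miller [7] and Dieng, McLaughlin and Miller [8]. See [9] for solitons, [10] for several saddles, and [11] for the "good" Boussinesq equation. The parabolic cylinder model is due to Its [12], and diagonal conjugation is as in [6]. Removing poles by triangular factors goes back to [13]. Ordered triangular factorizations are standard in scattering theory [14]. In Sector IV, our $\Delta$ is the global parametrix of [1].

## 2. The scattering input

Let $\omega=e^{2\pi i/3}$ and $\mathbf 1=(1,1,1)$, and let $e_{ab}$ be the matrix units. We write $k=e^{iz}$, $z=\xi+i\eta$, and use both variables. The unit circle is $\eta=0$, and subscripts $\pm$ denote boundary values from $\pm\eta>0$. For $a=1,2,3$ put
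$$p_a=\cos\Big(z+\frac{2\pi a}3\Big),\qquad \theta_a=\frac{i}{\sqrt3}(xp_a+tp_a^2),\qquad\theta=\operatorname{diag}(\theta_a).$$
A prime on a function denotes $d/dz$. The six maps $z\mapsto\pm z+2\pi a/3$ permute $p_1,p_2,p_3$. We call a vector or matrix function *symmetric* if these maps permute its indices in the same way. Such a function is determined by its values for $\pi/3\le\xi\le2\pi/3$.

Let $u_0=u(\cdot,0)$ and $u_1=u_t(\cdot,0)$ be real Schwartz functions with $\int u_1=0$, and let $v_0=\int_{-\infty}^xu_1$. Put $l_a=ip_a/\sqrt3$, $\mathcal L=\operatorname{diag}(l_a)$, $P=(l_b^{a-1})_{a,b}$, and
$$\mathsf U=-P^{-1}\Big[\Big(\frac{u_{0x}}4+\frac{iv_0}{4\sqrt3}\Big)e_{31}+\frac{u_0}2e_{32}\Big]P.$$
For $|k|=1$, $k^6\ne1$, let $\mathsf X$ solve $\mathsf X_x=(\mathcal L+\mathsf U)\mathsf X$ with $e^{-x\mathcal L}\mathsf X\to I$ as $x\to+\infty$. The scattering matrix is $\mathsf s=\lim_{x\to-\infty}e^{-x\mathcal L}\mathsf X$. The adjoint system gives $\mathsf s^A=(\mathsf s^{-1})^T$. Off the circle, the entries used below are defined by the corresponding Volterra equations [3]. Put
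$$r_1=\frac{\mathsf s_{12}}{\mathsf s_{11}},\qquad r_2=\frac{\mathsf s^A_{12}}{\mathsf s^A_{11}},\qquad g=1+r_1r_2,\qquad f(k)=g(k)+(r_1r_2)(\omega/k).$$

We make the assumptions of [1].

**(i)** Consider the union of the unit circle, $\{|k|\ge1,\ |\arg k|\le\frac\pi6\}$ and $\{0<|k|\le1,\ |\arg(-k)|\le\frac\pi6\}$, without the sixth roots of unity. The zeros of $\mathsf s_{11}$ there are simple and form a finite set
$$\mathsf Z\subset\{|k|>1,\ 0\le\arg k<\tfrac\pi6\}\cup\{|k|<1,\ 0\le\arg(-k)<\tfrac\pi6\}.$$
At nonreal $k_0\in\mathsf Z$, $\mathsf s^A_{22}(k_0)\neq0$. At real $k_0\in\mathsf Z$, the residue constant $c_*$ in (5) satisfies $i(\omega^2k_0^2-\omega)c_*\notin(-\infty,0)$.

**(ii)** As $k\to\pm1$, the functions $(k\mp1)\mathsf s_{11}$, $(k\mp1)\mathsf s_{13}$, $\mathsf s_{31}$, $\mathsf s_{33}$ have nonzero limits. The same holds with $(\mathsf s^A)^T$ in place of $\mathsf s$.

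**(iii)** $r_1=0$ on the segment $[0,i]$.

Under these assumptions $u$ exists globally, and the following facts hold ([2] and [3, Theorems 2.3, 2.6, 2.11]).

**Reflection coefficients.** The functions $r_1,r_2$ are smooth on the circle, except for poles of $r_2$ at $\pm\omega^2$. We have $r_1(1)=1$, $r_2(1)=-1$, $r_2(\omega)=0$ and, by (iii), $r_1(i)=r_2(i)=0$. On the circle $\mathsf s^A_{11}=\overline{\mathsf s_{11}}$, and
$$r_2=\tilde r\,\overline{r_1},\qquad\tilde r(k)=\frac{\omega^2-k^2}{1-\omega^2k^2}=\frac{p_2'}{p_1'},\tag{1}$$
$$r_1(\tfrac1{\omega k})+r_2(\omega k)+r_1(\omega^2k)r_2(\tfrac1k)=0.\tag{2}$$

**The Riemann–Hilbert problem.** Let $\Sigma$ consist of the circle and the six rays $\xi\in\frac\pi2+\frac\pi3\mathbb Z$. For real $x$ and $t\ge0$ there is a symmetric row vector $n(x,t,k)$, meromorphic off $\Sigma$. It is bounded near $0$ and near the six crossing points, and elsewhere it is continuous up to each side of $\Sigma$. Moreover $n=\mathbf 1+O(1/k)$ at infinity, and
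$$u=-i\sqrt3\,\partial_x\lim_{k\to\infty}k(n_3-1).\tag{3}$$
The jumps and poles of $\psi=ne^{\theta}$ are the following ones and their symmetric images.

*Circle.* We have $\psi_+=\psi_-V$, where
$$V=\begin{cases}(I-r_2(k)e_{21})\,N\,(I-r_1(k)e_{12}),&\frac\pi2<\xi<\frac{5\pi}6,\\[2pt](I-r_2(\frac1k)e_{12})\,N\,(I-r_1(\frac1k)e_{21}),&\frac\pi6<\xi<\frac\pi2,\end{cases}\tag{4}$$
$$N=\begin{pmatrix}1&0&r_2(\omega^2k)\\0&1&r_2(\frac1{\omega k})\\r_1(\omega^2k)&r_1(\frac1{\omega k})&f(\omega^2k)\end{pmatrix}.$$
These are the matrices $v_7$ and $v_9^{-1}$ of [1, 3] without their exponentials. To see this, multiply out, using (2) at $k$ and $\omega/k$ for $v_9$. Each is smooth on its closed arc. The matrix $V$ is symmetric, except that the three maps which exchange the sides of the circle also invert it.

*Rays.* We have $\psi|_{\xi=\pi/2+0}=\psi|_{\xi=\pi/2-0}\,J(\eta)$. Here $J=I+r_1(1/k)e_{21}$ for $\eta>0$, and $J=I-r_2(1/k)e_{12}$ for $\eta<0$. Both $J$ and $dJ/d\eta$ are bounded.

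*Poles.* Each real $k_0\in\mathsf Z$ gives a triple $(k_*,a,b)=(k_0,1,2)$. Each nonreal $k_0\in\mathsf Z$ gives the two triples $(k_0,1,3)$ and $(\bar k_0,3,2)$. At $k_*$ only $\psi_b$ is singular. Its pole is simple, and
$$\operatorname{Res}_{k=k_*}\psi_b=c_*\psi_a(k_*)\tag{5}$$
with a constant $c_*$. As in [1], points with $c_*=0$ are discarded from $\mathsf Z$.

## 3. The theorem

Let $|\zeta|<1$. Put $\varphi_a=(\zeta p_a+p_a^2)/\sqrt3$ and $\varphi_{ab}=\varphi_a-\varphi_b$. Then
$$\varphi_{21}=(\zeta-\cos z)\sin z,\qquad\varphi_{13}(z)=\varphi_{21}(z-\tfrac{2\pi}3),\qquad\varphi_{32}(z)=\varphi_{21}(z+\tfrac{2\pi}3).\tag{6}$$
The derivative $\varphi_{21}'=1+\zeta\cos\xi-2\cos^2\xi$ vanishes when $\cos\xi=(\zeta\pm\sqrt{\zeta^2+8})/4$. These two values lie in $(\frac12,1)$ and $(-1,-\frac12)$.

Hence on $[\frac\pi3,\frac{2\pi}3]$ we have $\varphi_{21}'>0$. For $j=1,2$, the function $\varphi_{3j}'$ has exactly one zero $\xi_j$ there, and $h_j:=\varphi_{3j}''(\xi_j)>0$. Since $\varphi_{31}'>\varphi_{32}'$, we have $\frac\pi3<\xi_1<\xi_2<\frac{2\pi}3$. The twelve symmetric images of $\xi_1,\xi_2$ are the *saddles*.

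Let $\mu_a$ and $\mu_{ab}$ denote the principal minors of $V$.

**Lemma 1.** *On both arcs in (4), $\det V=\mu_{12}=1$ and $\mu_3=f(\omega^2k)$. The pair $(\mu_2,\mu_{23})$ equals $(g(k),f(k))$ for $\xi>\frac\pi2$, and $(1,g(\omega^2k))$ for $\xi<\frac\pi2$. On $(\frac\pi3,\frac{2\pi}3)$ these minors are positive, and*
$$V_{ab}=(p_a'/p_b')\overline{V_{ba}},\qquad p_3'<0<p_1',p_2'.\tag{7}$$
*At $k=\omega$, both $\mu_3$ and $\mu_{23}$ vanish to order exactly two.*

*Proof.* All the minors can be read off from (4), except $\mu_{23}=(V^{-1})_{11}$ for $\xi>\frac\pi2$. The symmetry $k\mapsto\omega^2/k$ exchanges the indices $1$ and $3$. So this minor is $\mu_3(\omega^2/k)=f(\omega/k)=f(k)$. Formula (7) follows from (1) and (4), since $\tilde r(1/k)=p_1'/p_2'$, $\tilde r(\omega^2k)=p_1'/p_3'$ and $\tilde r(\frac1{\omega k})=p_2'/p_3'$.

By their definitions, $\mathsf s$ and $\mathsf s^A$ are symmetric, and $k\mapsto\omega/k$ exchanges the indices $2$ and $3$. Thus $\sum_a\mathsf s_{1a}\mathsf s^A_{1a}=1$ becomes $f=|\mathsf s_{11}|^{-2}$. By (i), $f>0$ off the sixth roots of unity. By (ii), $f$ has an exact double zero at $1$, and hence at $\omega$. Finally, on $(\frac\pi3,\frac{2\pi}3)$, formulas (1) and (7) give $\mu_2\ge1$ and $\mu_{23}\ge\mu_2\mu_3>0$. ∎

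At each real $\xi$ other than a saddle, **order the indices by decreasing $\varphi_a'(\xi)$**. The words "upper" and "lower" will refer to this order. Let $D$ be the diagonal factor in the Gauss factorization of $V$ into lower unitriangular, diagonal and upper unitriangular matrices. Its entries are ratios of leading minors:

| interval | order | $(D_1,D_2,D_3)$ |
|---|---|---|
| $[\pi/3,\xi_1)$ | $2,1,3$ | $(1/\mu_2,\ \mu_2,\ 1)$ |
| $(\xi_1,\xi_2)$ | $2,3,1$ | $(1/\mu_{23},\ \mu_2,\ \mu_{23}/\mu_2)$ |
| $(\xi_2,2\pi/3)$ | $3,2,1$ | $(1/\mu_{23},\ \mu_{23}/\mu_3,\ \mu_3)$ |

By symmetry, $D_a(k)=D_3(\omega^ak)$ and $D_3(1/k)=1/D_3(k)$. Define
$$\delta(k)=\exp\Big(-\frac1{2\pi i}\oint_{|k'|=1}\frac{\ln D_3(k')}{k'-k}\,dk'\Big),\qquad\mathcal P(k)=\prod_{\substack{(k_*,a,b)\\|k_*|>1}}\frac{p_3(k)-p_b(k_*)}{p_3(k)-p_a(k_*)}.$$
Let $\Delta=\operatorname{diag}(\Delta_a)$, where $\Delta_a(k)=\delta(\omega^ak)\mathcal P(\omega^ak)$.

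At $\xi_j$ the indices $3$ and $j$ change places. Near $\xi_j$, let $S$ be the $2\times2$ matrix with indices $(3,j)$ given by
$$S_{ab}=V_{ab}-V_{a2}V_{2b}/V_{22}\quad(j=1),\qquad S_{ab}=V_{ab}\quad(j=2).$$
Finally put
$$R_j=S_{j3}(\xi_j),\qquad\nu_j=\frac1{2\pi}\ln\frac{D_3(\xi_j-0)}{D_3(\xi_j+0)},$$
$$\lambda_j=\lim_{\xi\downarrow\xi_j}\Big[\arg\frac{\Delta_{3,+}}{\Delta_{j,+}}(\xi)-2\nu_j\ln(\xi-\xi_j)\Big]\pmod{2\pi}.$$
Section 4 shows that $S$ is continuous, also at $\pi/2$, and that this limit exists.

**Theorem 2.** *Assume (i)–(iii), and let $\mathcal I\subset(-1,1)$ be compact. Then $\nu_1,\nu_2\ge0$. As $t\to\infty$, uniformly for $\zeta=x/t\in\mathcal I$,*
$$u(x,t)=\sum_{j=1}^2\frac{\mathsf a_j}{\sqrt t}\cos\vartheta_j+O\Big(\frac{\ln t}t\Big),$$
*where, with all functions evaluated at $\xi_j$,*
$$\mathsf a_j=4(p_3-p_j)\sqrt{\nu_j|p_3'p_j'|/h_j},$$
$$\vartheta_j=\frac\pi4+\arg\Gamma(1+i\nu_j)+\arg R_j+\lambda_j-\nu_j\ln(th_j)-t\varphi_{3j}.$$
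*If $R_j=0$, then $\nu_j=0$ and the $j$th term is absent.*

## 4. Removing the jumps and the poles

Fix $\zeta\in\mathcal I$ and put $x=\zeta t+y$ with $|y|\le1$. Then $\theta_a=it\varphi_a+iyp_a/\sqrt3$, while the saddles and $\Delta$ do not depend on $y$. In everything that does not involve $n$, we allow $y$ to be complex. Throughout, $t$ is large, and the constants $C,c>0$ are independent of $\zeta,y,t$. We write $\bar\partial=\partial/\partial\bar k$.

Fix a small $\varepsilon>0$, depending only on $\mathcal I$ and the initial data. Let $\rho:\mathbb R\to[0,1]$ be smooth and even, equal to $1$ on $[-\varepsilon,\varepsilon]$ and to $0$ outside $[-2\varepsilon,2\varepsilon]$. Every construction below is extended by symmetry.

### 4.1 The rays

Put $K=I+\rho(\xi-\frac\pi2)(J(\eta)-I)$ for $\frac\pi3\le\xi<\frac\pi2$, and $K=I$ for $\frac\pi2<\xi\le\frac{2\pi}3$. Then $\psi K$ has no jump on the rays. Its jump on the circle is $V^\sharp=K_-^{-1}VK_+$. By (4) and $r_1(i)=r_2(i)=0$, both one-sided limits of $V^\sharp$ at $k=i$ equal $N(i)$. So $V^\sharp$ is Lipschitz on the whole circle.

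Passing from $V$ to $V^\sharp$ adds multiples of row and column $2$ to row and column $1$. Since $2$ precedes $1$ in all three orders, this changes neither $D$ nor $S$. Write the Gauss factorization as
$$V^\sharp=LDU.$$
By Lemma 1, the factors are Lipschitz, apart from jumps at the saddles and singularities at the cube roots of unity.

### 4.2 The diagonal factor

Put $T(z)=\operatorname{diag}\big(z-\frac{2\pi}3,\ 1,\ (z-\frac{2\pi}3)^{-1}\big)$. Near $\xi_j$, write $s=z-\xi_j$, $\nu=\nu_j$ and $\sigma=e_{33}-e_{jj}$. Powers of $s$ have their principal values.

**Lemma 3.** *The matrix $\Delta$ is symmetric, and $\Delta(\infty)=I$. Away from the poles of $n$, the saddles and the cube roots of unity, $\Delta^{\pm1}$ are bounded and continuous up to the circle, and*
$$D\Delta_+=\Delta_-,\qquad\Delta_+\overline{\Delta_-}=I.\tag{8}$$
*Near $k=\omega$, for $\eta>0$, the matrices $(T^{-1}\Delta)^{\pm1}$ are bounded. Near $\xi_j$, for $\pm\eta>0$,*
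$$\Delta=\Lambda_\pm s^{i\nu\sigma}\big(I+O(|s|\ln\tfrac1{|s|})\big),\tag{9}$$
*where the constant diagonal matrices $\Lambda_\pm$ and their inverses are bounded.*

*Proof.* The function $\ln D_3$ is real and odd in $\xi$. So its Fourier series is $\sum_{\ell\ge1}c_\ell(k^\ell-k^{-\ell})$ with $c_\ell\in i\mathbb R$, and $\ln\delta=-\sum c_\ell k^{\pm\ell}$ for $\pm\eta>0$. As a function of $p_3$, $\mathcal P$ has its poles conjugate to its zeros, so $|\mathcal P|=1$ on the circle. This gives the symmetry and (8).

Where a density is Lipschitz, integration by parts shows that its Cauchy integral has derivative $O(\ln\frac1{|\eta|})$. The integral therefore has modulus of continuity $O(r\ln\frac1r)$ on each side, up to the circle. It remains to subtract the singular parts of $\ln D$.

At $\omega$ the singular part is $\operatorname{diag}(-1,0,1)\ln|k-\omega|^2$, by Lemma 1. Inside the circle, the Cauchy integral of $\ln|k-\omega|^2$ is $\ln(1-k/\omega)$. At $\xi_j$ the singular part is a step of height $-2\pi\nu\sigma$, which produces $s^{i\nu\sigma}$. ∎

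### 4.3 The circle

Put $B(z)=U(\xi)^{-1}$ for $\eta>0$ and $B(z)=L(\xi)$ for $\eta<0$. We modify $B$ at the two places where it is not Lipschitz.

*Near $\xi_j$.* The indices $3$ and $j$ are neighbours in the order on both sides of $\xi_j$. Treating them as one block gives $V^\sharp=L_1(S\oplus D_{3-j})U_1$. Here $L_1,U_1$ are block unitriangular and Lipschitz across $\xi_j$. Factoring $S=L_SD_SU_S$ completes the elimination, so
$$B=B_1(I+B_2),\qquad(B_1,\,I+B_2)=\begin{cases}(U_1^{-1},U_S^{-1}),&\eta>0,\\(L_1,L_S),&\eta<0.\end{cases}$$
The matrix $B_2$ is a multiple of $e_{3j}$ in the first and third quadrants of the $s$-plane, and of $e_{j3}$ in the other two. Replace $B$ by
$$B_1(I+\kappa B_2),\qquad\kappa=\rho\big(\varepsilon\eta/(\xi-\xi_j)\big).$$
Thus $\kappa=1$ for $|\eta|\le|\xi-\xi_j|$, $\kappa=0$ for $|\eta|\ge2|\xi-\xi_j|$, and $|\bar\partial\kappa|\le C/|s|$. Let $B_2^0$ be the limit of $B_2$ at $s=0$ within each quadrant, and put $\Omega^0=B_2^0\,\bar\partial\kappa$.

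*Near $2\pi/3$.* At $k=\omega$, formula (4) gives
$$V_{13}=-1,\qquad V_{23}=V_{32}=V_{33}=0.\tag{10}$$
By (10) and Lemma 1, the matrix $TVT$ is smooth near $2\pi/3$, and its leading minors do not vanish. So its upper factor $\tilde U=T^{-1}UT$ is smooth. For $\eta>0$ and $|\xi-\frac{2\pi}3|\le2\varepsilon$, replace $B$ by
$$T(\tilde z)\,\tilde U(\xi)^{-1}\,T(\tilde z)^{-1},\qquad\tilde z=\xi+i\eta\,\rho(\xi-\tfrac{2\pi}3).$$
The symmetry $z\mapsto\frac{4\pi}3-z$ gives the modification for $\eta<0$.

Neither modification changes the boundary values or the triangularity of $B$. Define
$$H=K\big(I+\rho(\eta)(B-I)\big).$$

### 4.4 The poles

For small $\varepsilon$, we have $H=I$ on each disc $|k-k_*|\le2\varepsilon$. Redefine it there by
$$H=\begin{cases}I-\rho(|k-k_*|)\,\dfrac{c_*}{k-k_*}\,e_{ab},&|k_*|<1,\\[8pt] I-\rho(|k-k_*|)\,\dfrac{k-k_*}{c_*}\,e_{ba},&|k_*|>1.\end{cases}$$

### 4.5 The $\bar\partial$ equation

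The matrix $H$ does not depend on $t$ or $y$. Put
$$\Theta=e^\theta\Delta^{-1},\qquad E=\psi H\Theta^{-1},\qquad\Omega=H^{-1}\bar\partial H,\qquad W=\Theta\Omega\Theta^{-1}.$$
Here $\bar\partial H$ is taken almost everywhere, off $\Sigma$ and the poles. Let $d(\xi)$ be the distance from $\xi$ to the saddles, and put
$$\mathcal E=\begin{cases}e^{-ct|\eta|d(\xi)},&|\eta|\le2\varepsilon,\\ e^{-ct}(1+|k|)^{-3},&|\eta|>2\varepsilon.\end{cases}$$

**Lemma 4.**

*(a) For real $y$, $E$ extends continuously to the plane minus a finite set. It is locally Lipschitz off $\Sigma$, where $\bar\partial E=EW$, and $E\to\mathbf 1$ at infinity. It is bounded, except that near each $\omega^a$ we only assert $E=o(|k-\omega^a|^{-1})$.*

*(b) At distance more than $\varepsilon$ from the saddles, $|W|\le C\mathcal E$. For $|z-\xi_j|\le\varepsilon$, we have $|W-\Theta\Omega^0\Theta^{-1}|\le C\mathcal E$.*

*Proof of (b).* First let $|\eta|\le2\varepsilon$. The matrix $H$ is upper unitriangular for $\eta>0$ and lower unitriangular for $\eta<0$. Where $\kappa=0$, it is block unitriangular. Hence $\Omega_{ab}(z)\ne0$ only if $\eta\varphi_{ab}'(\xi)>0$ and $|\eta|\le2d_{ab}(\xi)$, where $d_{ab}\ge d$ is the distance to the zeros of $\varphi_{ab}'$. These zeros are simple. So for such entries, if $\varepsilon$ is small,
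$$\operatorname{Re}(i\varphi_{ab}(z))=-\eta\varphi_{ab}'(\xi)+O(|\eta|^3)\le-c|\eta|d(\xi).$$
Since $W_{ab}=e^{\theta_a-\theta_b}(\Delta^{-1}\Omega\Delta)_{ab}$, it remains to bound the second factor. This needs comment only at two places.

- Near $\xi_j$ we have $B_2-B_2^0=O(s)$, so $\Omega-\Omega^0$ is bounded.
- Near $2\pi/3$, for $\eta>0$, we have $\Omega=T\,\tilde U\bar\partial(\tilde U^{-1})\,T^{-1}$. So $\Delta^{-1}\Omega\Delta$ is bounded, by Lemma 3.

For $|\eta|>2\varepsilon$ we use the identity
$$\operatorname{Re}(i\varphi_{21})=\sinh\eta\,(\cos2\xi\cosh\eta-\zeta\cos\xi).\tag{11}$$
If $|\cos\xi|\le\frac12$ or $|\cos\xi|=1$, this has the sign of $\eta\cos2\xi$ and modulus at least $c|\sinh2\eta|$. Where $K\ne I$, we therefore get
$$|W|\le C|k|^{-1}\exp(-ct|\sinh2\eta|+C\cosh\eta)\le C\mathcal E.$$
For each pole triple, (6), (11) and the location of $\mathsf Z$ show that $\operatorname{Re}(i\varphi_{ab})$ has the sign of $-\eta$ at $k_*$. So $W=O(e^{-ct})$ on the annulus $\varepsilon\le|k-k_*|\le2\varepsilon$, and $W=0$ inside it.

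*Proof of (a).* There is no jump on the rays, by §4.1. On the circle, (8) gives
$$E_+=\psi_-K_-\,LD\,e^{-\theta}\Delta_+=\psi_-K_-L\,e^{-\theta}\Delta_-=E_-.$$
If $|k_*|<1$, then $\psi H$ is regular at $k_*$, by (5). If $|k_*|>1$, then $(\psi H)_a$ vanishes at $k_*$ and $(\psi H)_b$ has a simple pole. There $\Delta_a$ has a simple pole and $\Delta_b$ a simple zero, so $E$ is regular. By (11), $e^\theta He^{-\theta}\to I$ at $0$ and $\infty$, which gives the behaviour of $E$ at those points.

Only the cube roots of unity remain. At $k=\omega$, formula (10) gives $\psi_{3,+}=-\psi_{1,-}$, while symmetry gives $\psi_{3,+}=\psi_{1,-}$. Hence $n_{3,+}(\omega)=0$. For $\eta>0$ this yields
$$E=(nT)\,(e^\theta\tilde U^{-1}e^{-\theta})\,(T^{-1}\Delta)=o(|k-\omega|^{-1}).$$
The other cases follow by symmetry. ∎

## 5. The local model

We repeat the construction of $E$ with all coefficients frozen at $\xi_j$. In this section matrices are $2\times2$, with indices $(3,j)$. Put $w=\sqrt{th_j}\,s$ and, for $\pm\eta>0$,
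$$H^0=I+\kappa B_2^0,\qquad\Theta^0=\Xi_\pm\,w^{-i\nu\sigma}e^{iw^2\sigma/4},\qquad\Xi_\pm=e^{\theta(\xi_j)}\Lambda_\pm^{-1}(th_j)^{i\nu\sigma/2}.$$
By (8) and (9), $\Theta^0_+=\Theta^0_-D(\xi_j\pm0)$ on the half-line $\pm w>0$. In particular $\Xi_-D(\xi_j+0)\Xi_+^{-1}=I$. So the following matrix has both pivots equal to $1$:
$$\Xi_-S(\xi_j)\Xi_+^{-1}=\begin{pmatrix}1&\alpha\\\gamma&1+\alpha\gamma\end{pmatrix},\qquad1+\alpha\gamma=\frac{D_j(\xi_j-0)}{D_j(\xi_j+0)}=e^{-2\pi\nu}.\tag{12}$$
Define
$$\beta=\frac{e^{i\pi/4+\pi\nu/2}\,\Gamma(1+i\nu)}{\sqrt{2\pi}}\,\gamma,\qquad\tilde\beta=\frac{e^{3i\pi/4+\pi\nu/2}\,\Gamma(1-i\nu)}{\sqrt{2\pi}}\,\alpha.\tag{13}$$
Since $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$, we have $\beta\tilde\beta=\nu$.

Let $\mathsf D_q$ be the parabolic cylinder function, and put $G_q^\phi(w)=e^{iq\phi}\mathsf D_q(e^{-i\phi}w)$. This function is entire. The classical asymptotic and connection formulas [15, §§16.5–16.52] read
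$$G_q^\phi=w^q\exp(-e^{-2i\phi}w^2/4)\,\big(1+O(w^{-2})\big),\qquad|\arg w-\phi|\le\tfrac\pi2,\tag{14}$$
$$G_q^{\phi+\pi/2}-G_q^{\phi-\pi/2}=-\frac{i\sqrt{2\pi}}{\Gamma(-q)}\,e^{i(2q+1)\phi}\,G^\phi_{-q-1}.\tag{15}$$
The first is uniform for bounded $q$. Put
$$X^\phi=\begin{pmatrix}G^\phi_{-i\nu}\\ \beta G^\phi_{-i\nu-1}\end{pmatrix},\qquad Y^\phi=\begin{pmatrix}\tilde\beta G^\phi_{i\nu-1}\\ G^\phi_{i\nu}\end{pmatrix},$$
$$\Psi_+=(X^{\pi/4},Y^{3\pi/4}),\qquad\Psi_-=(X^{-3\pi/4},Y^{-\pi/4}).$$
Apply (15) with $\phi=\mp\pi/4$. With (13) and $\beta\tilde\beta=\nu$, this gives
$$X^{\pi/4}-X^{-3\pi/4}=\gamma Y^{-\pi/4},\qquad Y^{3\pi/4}-Y^{-\pi/4}=\alpha X^{\pi/4}.$$
By (12), this says that $\Psi_+\Xi_+=\Psi_-\Xi_-S(\xi_j)$. Define
$$m=\Psi_\pm\Xi_\pm H^0(\Theta^0)^{-1}\quad(\pm\eta>0),\qquad W^0=\Theta^0\Omega^0(\Theta^0)^{-1}.$$

**Lemma 5.** *The matrix $m$ is bounded, is locally Lipschitz for $s\ne0$, and satisfies $\det m=1$ and $\bar\partial m=mW^0$. As $w\to\infty$,*
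$$m=I+\frac{m_1}w+O(w^{-2}),\qquad m_1=\tilde\beta e_{3j}+\beta e_{j3}.\tag{16}$$
*For $|s|\le2\varepsilon$,*
$$|W^0|\le\frac C{|s|}e^{-ct|s|^2},\qquad|\Theta\Omega^0\Theta^{-1}-W^0|\le Ce^{-ct|s|^2}\ln\frac1{|s|}.\tag{17}$$

*Proof.* Continuity across the real axis follows from the same computation as for $E$. The $\bar\partial$ equation and boundedness near $0$ are immediate.

In the two sectors $|\operatorname{Im}w|\ge|\operatorname{Re}w|$, formula (14) applies to both columns of $\Psi_\pm$. There $\Theta^0H^0(\Theta^0)^{-1}=I+O(e^{-c|w|^2})$, so (16) holds.

In each of the other two sectors, $\kappa=1$ and $m$ is holomorphic. In the quadrant with bisector $\phi$, multiplication by $H^0$ leaves the column with superscript $\phi$ unchanged. By analytic continuation, this column of $m$ is given by the same formula in the whole sector, where (14) applies to it. Each sector meets two quadrants, so this covers both columns and proves (16).

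The function $\det m=\det\Psi_\pm$ is entire and tends to $1$, so it equals $1$.

On the support of $\bar\partial\kappa$, the ratio $(\Theta^0_3/\Theta^0_j)^{\pm1}$ that occurs in $W^0$ is $O(e^{-ct|s|^2})$. By (9) and Taylor's formula, the corresponding ratio for $\Theta$ differs from it by a factor $\exp O(t|s|^3+|s|\ln\frac1{|s|})$. Since $|\Omega^0|\le C/|s|$ and $\varepsilon$ is small, (17) follows. ∎

## 6. Proof of Theorem 2

**Dividing out the model.** Extend $m$ to a $3\times3$ matrix by a diagonal entry $1$. Put $M=I+\rho(|s|)(m-I)$ near $\xi_1$ and $\xi_2$, extend it symmetrically, and put $M=I$ elsewhere. By Lemma 5, $M^{\pm1}$ are bounded for large $t$. The vector $F=EM^{-1}$ satisfies
$$\bar\partial F=F\widetilde W,\qquad\widetilde W=(MW-\bar\partial M)M^{-1}.$$
Write $\widetilde W=W_1+Q$. Here $W_1$ is symmetric, equals $-\bar\partial[\rho(|s|)]\,m_1/w$ near $\xi_j$, and vanishes away from the saddles.

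For $|s|\le\varepsilon$ we have $Q=m(W-W^0)m^{-1}$. For $\varepsilon\le|s|\le2\varepsilon$ we have $M=I+O(t^{-1/2})$. So Lemmas 4 and 5 give
$$|Q|\le C\Big(\mathcal E+\frac1t+e^{-ct|s|^2}\ln\frac1{|s|}\Big)\tag{18}$$
on the twelve discs $|s|\le2\varepsilon$, and $|Q|\le C\mathcal E$ elsewhere.

Let $dA$ be area measure in the $k$-plane. Integrating first in $\eta$, we find
$$\int\mathcal E\,dA\le Ce^{-ct}+C\int_0^{2\pi}\min\Big(1,\frac1{t\,d(\xi)}\Big)d\xi\le\frac{C\ln t}t.$$
Hence
$$\|Q\|_{L^1}\le Ct^{-1}\ln t,\qquad\|W_1\|_{L^1}+\|W_1\|_{L^\infty}\le Ct^{-1/2}.\tag{19}$$
Consider the operator
$$(\mathcal TF)(k)=\frac1\pi\int\frac{F(k')\widetilde W(k')}{k-k'}\,dA(k').$$
Split the integral containing $Q$ at $|k-k'|=t^{-1/2}$. Use (19) on the outer part. On the inner part, use that by (18) $Q$ has at most logarithmic singularities, uniformly in $t$. This gives
$$\|\mathcal T\|_{L^\infty\to L^\infty}\le Ct^{-1/2}\ln t.\tag{20}$$

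**The integral equation.** Let $y$ be real. By Lemma 4(a), $\mathcal TF$ tends to $0$ at infinity. It is continuous except possibly at the points $\omega^a$, where it grows at most logarithmically.

By Weyl's lemma and Morera's theorem, $F-\mathcal TF$ is holomorphic off a finite set. Its singularities are $o(1/\text{distance})$, hence removable. Liouville's theorem gives
$$F=\mathbf 1+\mathcal TF.$$
So $F$ grows at most logarithmically at the $\omega^a$. Using the equation once more shows that $F$ is bounded. By (20), $F=\sum_{\ell\ge0}\mathcal T^\ell\mathbf 1$.

Let $k\to+\infty$ along the real axis. There $F=n\Delta$, and $k/(k-k')$ stays bounded for $k'$ in the support of $\widetilde W$. Therefore
$$\lim_{k\to\infty}k(n_3-1)=\mathcal N(y)+\text{const},\qquad\mathcal N(y):=\frac1\pi\int(F\widetilde W)_3\,dA.\tag{21}$$
The constant comes from $\Delta$ and does not depend on $y$.

For complex $y$, *define* $F$ by the Neumann series. The matrix $\widetilde W$ is holomorphic in $y$, and all our bounds are uniform in $y$. So $\mathcal N$ is holomorphic for $|y|<1$. By (19) and (20),
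$$\mathcal N(y)=\frac1\pi\int(\mathbf 1W_1)_3\,dA+O(t^{-1}\ln t).$$

**The leading term.** By the Cauchy–Pompeiu formula, the disc about $\xi_j$ contributes the residue in $k$ of $\mathbf 1m_1/w$. This is $ie^{i\xi_j}\mathsf r$, where $\mathsf r=\mathbf 1m_1/\sqrt{th_j}$ is the residue in $z$. By symmetry, the third component has $z$-residue $\pm\mathsf r_a$ at the saddle $\pm(\xi_j+2\pi a/3)$. These six saddles together contribute $2\sum_a\mathsf r_a\,p_a'(\xi_j)$. Hence
$$\mathcal N(y)=\sum_{j=1}^2\frac2{\sqrt{th_j}}\big(p_3'\beta+p_j'\tilde\beta\big)+O(t^{-1}\ln t),$$
where the $j$th term is evaluated at $\xi_j$.

The error is holomorphic for $|y|<1$. By Cauchy's estimate, its derivative at $y=0$ obeys the same bound. By (12), $\beta$ and $\tilde\beta$ depend on $y$ through the factors $e^{\pm iy(p_j-p_3)/\sqrt3}$. So (3) and (21) give
$$u(\zeta t,t)=\sum_{j=1}^2\frac{2(p_j-p_3)}{\sqrt{th_j}}\big(p_3'\beta-p_j'\tilde\beta\big)+O(t^{-1}\ln t).\tag{22}$$

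Now set $y=0$. By (8) and (9), $\Lambda_-^{-1}=\overline{\Lambda_+}$. The relation (7) passes from $V$ to $S$. Therefore (12) gives
$$\gamma=R_j\,\Lambda_{+,3}\overline{\Lambda_{+,j}}\,(th_j)^{-i\nu}e^{-it\varphi_{3j}}=-\tau\bar\alpha,\qquad\tau=|p_j'/p_3'|.$$
By (13), $\beta=\tau\overline{\tilde\beta}$. Thus $|\beta|^2=\tau\nu$, so $\nu\ge0$. Also $\arg\beta=\vartheta_j$, and $p_3'\beta-p_j'\tilde\beta=2p_3'\operatorname{Re}\beta$. Since $p_3'<0$, the $j$th term of (22) is $\mathsf a_jt^{-1/2}\cos\vartheta_j$. ∎

## 7. The Sector IV formula of Charlier and Lenells

It remains to translate notation. Let $1/\sqrt3<\zeta<1$, so that $\xi_1>\pi/2$, and put $k^{(j)}=e^{i\xi_j}$. In [1] these points are written $k^{(1)}=\omega k_4$ and $k^{(2)}=\omega^2k_2$, and $\Phi_{ab}=i\varphi_{ab}$. The function $\mathcal P$ of [1] is ours, because $p_3(k)-p_3(k')=(k-k')(k-1/k')/(2k)$. The other constants of [1] are as follows:
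$$\hat\nu_1=\frac1{2\pi}\ln\frac{g(\omega k_4)}{f(\omega k_4)},\qquad\hat\nu_2=\frac1{2\pi}\ln\frac{f(\omega^2k_2)}{g(\omega^2k_2)f(\omega k_2)},$$
$$z_{1\star}^2=i\omega\,\frac{4-3\zeta k_4-\zeta k_4^3}{2k_4^4},\qquad z_{2\star}^2=-i\omega^2\,\frac{4-3\zeta k_2-\zeta k_2^3}{2k_2^4},\qquad-ik^{(j)}z_{j\star}>0.$$
The numbers $q_2,q_3,q_5,q_6$ are the values of $|\tilde r|^{1/2}r_1$ at $\omega^2k_2$, $1/k_4$, $\omega k_2$, $1/k_2$.

For the counterclockwise arcs and the densities $\varrho_\ell$ in the table below, put
$$\delta_\ell(k)=\exp\Big(\frac1{2\pi i}\int\frac{\varrho_\ell(k')\,dk'}{k'-k}\Big),\qquad\chi_\ell(k)=\frac1{2\pi i}\int\ln(k-k')\,d\varrho_\ell(k').$$
For $\ell=4,5$, the second integral is regularized by subtracting its boundary term at $\omega$.

| $\ell$ | arc | $\varrho_\ell$ | exponents, $j=1$ | exponents, $j=2$ |
|---|---|---|---|---|
| 1 | $i$ to $k^{(1)}$ | $-\ln g$ | $[1],1,-2,-1,-1,2$ | $-1,2,-1,1,-2,1$ |
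| 2 | $k^{(1)}$ to $k^{(2)}$ | $\ln g$ | $[1],-2,1,2,-1,-1$ | $[2],-1,-1,1,1,-2$ |
| 3 | $k^{(1)}$ to $k^{(2)}$ | $\ln f$ | $[-2],1,1,-1,2,-1$ | $[-1],-1,2,-2,1,1$ |
| 4 | $k^{(2)}$ to $\omega$ | $\ln f$ | $-1,-1,2,1,1,-2$ | $[1],-2,1,-1,2,-1$ |
| 5 | $k^{(2)}$ to $\omega$ | $\ln f(\omega^2\cdot)$ | $-1,2,-1,-2,1,1$ | $[-2],1,1,-1,-1,2$ |

The function $\mathcal D_j(k)$ is the product of the values of the $\delta_\ell$ at $k,\omega k,\omega^2k,\frac1k,\frac1{\omega k},\frac1{\omega^2k}$, raised to the listed exponents, with the bracketed factors omitted. Finally,
$$d_{1,0}=\big(e^{-\chi_1-\chi_2+2\chi_3}\mathcal D_1\big)(k^{(1)})\,\big(k^{(1)}-k^{(2)}\big)^{\frac1{2\pi i}\ln(g/f^2)(k^{(2)})}\,t^{-i\hat\nu_1}z_{1\star}^{-2i\hat\nu_1},$$
$$d_{2,0}=\big(e^{-2\chi_2+\chi_3-\chi_4+2\chi_5}\mathcal D_2\big)(k^{(2)})\,\big(k^{(2)}-k^{(1)}\big)^{\frac1{2\pi i}\ln(f/g^2)(k^{(1)})}\,t^{-i\hat\nu_2}z_{2\star}^{-2i\hat\nu_2}.$$
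Particular branches are fixed in [1]. They do not affect $\arg d_{j,0}$, since the densities are real and the exponents are imaginary.

**Corollary 6** ([1, Theorem 2.1]). *Assume (i)–(iii). Uniformly for $\zeta=x/t$ in compact subsets of $(1/\sqrt3,1)$,*
$$u=\frac{A_1}{\sqrt t}\cos\alpha_1+\frac{A_2}{\sqrt t}\cos\alpha_2+O\Big(\frac{\ln t}t\Big),$$
*where*
$$A_1=\frac{4\sqrt{3\hat\nu_1}\,\operatorname{Im}k_4\,\sin\xi_1}{-i\omega k_4z_{1\star}\,|\tilde r(1/k_4)|^{1/2}},\qquad A_2=\frac{-4\sqrt{3\hat\nu_2}\,|\tilde r(1/k_2)|^{1/2}\operatorname{Im}k_2\,\sin\xi_2}{-i\omega^2k_2z_{2\star}},$$
$$\alpha_1=\tfrac{3\pi}4+\arg q_3+\arg\Gamma(i\hat\nu_1)+\arg d_{1,0}+\arg\frac{\mathcal P(\omega k_4)}{\mathcal P(\omega^2k_4)}-t\operatorname{Im}\Phi_{31}(\omega k_4),$$
$$\alpha_2=\tfrac{3\pi}4-\arg(q_6-q_2q_5)+\arg\Gamma(i\hat\nu_2)+\arg d_{2,0}+\arg\frac{\mathcal P(\omega^2k_2)}{\mathcal P(\omega k_2)}-t\operatorname{Im}\Phi_{32}(\omega^2k_2).$$

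*Proof.* We show that $A_j=-\mathsf a_j$ and, when this is nonzero, that $\alpha_j\equiv\vartheta_j+\pi\pmod{2\pi}$.

*Amplitudes.* Lemma 1 gives $\hat\nu_j=\nu_j$. At a real zero of $\varphi_{21}'$ we have $\varphi_{21}''=\frac i2(4k^{-2}-3\zeta k^{-1}-\zeta k)$. So $-ik^{(j)}z_{j\star}=\sqrt{h_j}$, by (6). At $\xi_1$,
$$p_3-p_1=-\sqrt3\operatorname{Im}k_4,\qquad p_1'/p_3'=1/\tilde r(1/k_4).$$
At $\xi_2$,
$$p_3-p_2=\sqrt3\operatorname{Im}k_2,\qquad p_2'/p_3'=\tilde r(1/k_2).$$
Since $|p_3'|=\sin\xi_j$, we get $A_j=-\mathsf a_j$.

*Reflection coefficients.* By (4) and (2),
$$R_1=-\frac{r_1(1/k_4)}{g(\omega k_4)},$$
which is a negative multiple of $q_3$. At $\xi_2$ we have $q_6-q_2q_5=|p_2'/p_3'|^{1/2}V_{32}$. So by (7), $R_2=V_{23}$ is a negative multiple of $\overline{q_6-q_2q_5}$. This accounts for the shift by $\pi$. Also
$$\tfrac\pi4+\arg\Gamma(1+i\nu)=\tfrac{3\pi}4+\arg\Gamma(i\nu)\qquad(\nu>0).$$

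*The remaining phase.* Here $D=I$ on $[\frac\pi3,\frac\pi2]$. Split the integral defining $\delta$ into the six images of the arc from $i$ to $\omega$, and change variables. The table for $D$ gives
$$\delta(k)=\prod_{a=1}^3\Pi_a(\omega^{-a}k)\,\Pi_a(\omega^{-a}/k),\qquad(\Pi_1,\Pi_2,\Pi_3)=\Big(\frac{\delta_3\delta_4}{\delta_1},\ \frac{\delta_1\delta_5}{\delta_2\delta_4},\ \frac{\delta_2}{\delta_3\delta_5}\Big).$$
The constants produced by $k'\mapsto1/k'$ cancel because $\Pi_1\Pi_2\Pi_3=1$. Counting exponents shows that $\delta(k)/\delta(\omega^jk)$ is the full product in the table above. That is,
$$\frac{\delta(k)}{\delta(\omega k)}=\frac{\delta_1\delta_2}{\delta_3^2}\,\mathcal D_1,\qquad\frac{\delta(k)}{\delta(\omega^2k)}=\frac{\delta_2^2\delta_4}{\delta_3\delta_5^2}\,\mathcal D_2.$$
Integration by parts gives
$$\ln\delta_\ell(k)=\frac1{2\pi i}\big[\varrho_\ell(k')\ln(k-k')\big]-\chi_\ell(k),$$
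with the bracket evaluated between the ends of the arc. The term at $i$ vanishes, and the term at $\omega$ is part of the regularization. Insert this in the two prefactors. The powers of $k-k^{(j)}$ have total exponent $2i\nu_j$. The other factors are exactly those in $d_{j,0}$, apart from $t^{-i\nu_j}z_{j\star}^{-2i\nu_j}$. Since $|z_{j\star}|^2=h_j$, letting $k\to k^{(j)}$ gives
$$\lambda_j-\nu_j\ln(th_j)\equiv\arg d_{j,0}+\arg\frac{\mathcal P(k^{(j)})}{\mathcal P(\omega^jk^{(j)})}\pmod{2\pi}.$$
The corollary now follows from Theorem 2. ∎
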